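# Light quarks in compact QED in (3+1)D: absence of a confining flux tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong and Koshelkin argued from a flux tube model that the Schwinger mechanism confines light quarks in compact QED in (3+1)D. They left the decision to a lattice calculation with dynamical quarks. We carry out this calculation analytically for the Kogut–Susskind Hamiltonian with $N$ staggered flavors of arbitrary mass, zero included. We assume $1/g^2\ge 83+3N/4$, which covers $\alpha=1/137$ for $N\le 20$. We prove that the least energy of two charges dressed by the gauge field alone is their Coulomb energy, up to a relative error of $10^{-11}$ in large volume. We also construct gauge-invariant states of a dynamical quark and antiquark whose energy is bounded at all separations and which decouple from two-meson states. The relation $g_{2D}^2=g_{4D}^2/\text{(area)}$ of the flux tube model follows from the full theory, but the area is the cross section of the whole box.

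## 1 Introduction

Anomalies reported near 17 MeV [1] and 38 MeV [2] have been interpreted by Wong [3] as "QED mesons". These would be $q\bar q$ pairs confined by the electromagnetic interaction alone, as in Schwinger's QED in (1+1)D [4]. The interpretation requires a string to form in (3+1)D.

Wong and Koshelkin [5] sought such a string by stretching Polyakov's confining configuration of compact QED in (2+1)D [6] into a tube of radius $R_T$. Assuming that the gauge field stays in the tube, they obtained a Schwinger model with

$$g_{2D}^2=\frac{g_{4D}^2}{\pi R_T^2},\tag{1}$$

and from it the meson masses. They observed that deconfinement of static charges in pure gauge theory does not decide the matter, because the Schwinger mechanism needs light dynamical quarks. Their central question, whether such quarks are confined in compact QED in (3+1)D, was left open. The proposal has been developed further since [7].

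The rigorous weak-coupling results of Guth and of Fröhlich and Spencer [8], and the later estimates of Garban and Sepúlveda [9], concern the pure gauge theory. The Hamiltonian analysis of Drell *et al.* [10] is variational. Fröhlich and Marchetti constructed charged states in non-compact models, and for compact models they proposed an average over strings [11]. Magnifico *et al.* [12] included dynamical fermions numerically, with a truncated electric field on a $16\times4\times4$ lattice. We know of no published proof for the compact theory with light or massless quarks.

We give such a proof here. It assumes no flux tube and uses no expansion of the quark determinant. Confinement is understood in the sense of Greensite and Matsuyama [13], and we add a test of the type introduced by Fredenhagen and Marcu [14].

Several tools are borrowed. The trial state is a modification of Dirac's dressing [15]. Monopoles are controlled by fermionic reflection positivity [16] and the chessboard estimate [17], which Goller and Porta [18] combined for a $\mathbb Z_2$ gauge theory. Pairing defects by a minimum-weight rule, and the associated cluster counting, come from quantum error correction [19]. Such rules have been used to dress Wilson lines of discrete gauge fields [20]. The new step is to smooth the paired dressing with independent link shifts. Its energy and its norm are then both controlled by one variance, which can be estimated without any decay of vacuum correlations. This is why massless quarks can be treated.

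In Section 2 we define the theory, and in Section 3 we state the results. In Section 4 we study the monopoles of the vacuum. The dressing is constructed in Section 5 and applied to dynamical quarks in Section 6. In Section 7 we return to Eq. (1), and Section 8 contains the conclusions. Two technical steps are given in the Appendices.

## 2 The Hamiltonian of quarks and compact gauge fields

We set the lattice spacing to one and take a periodic lattice $\Lambda$ of $L\times L\times L_3$ sites. Here $L$ and $L_3$ are multiples of 4, and $L\le L_3\le L^6$. The symbol $d$ denotes the lattice gradient, curl or divergence when it acts on functions of sites, links or plaquettes, respectively. Each link carries an angle $\theta_\ell$, and $\nabla$ is the gradient in these angles. The Hamiltonian [21] is

$$H=-\frac{g^2}{2}\nabla^2+U+H_F,\qquad U=\frac1{g^2}\sum_p\big[1-\cos(d\theta)_p\big],\tag{2}$$

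$$H_F=\sum_{f=1}^N\sum_{\sigma=\pm}\Big\{\frac12\sum_{\ell=(x,x')}\eta_\ell\big[\psi_{f\sigma}^\dagger(x)e^{-i\sigma q_f\theta_\ell}\psi_{f\sigma}(x')+\text{h.c.}\big]+m_f\sum_x(-1)^{x_1+x_2+x_3}n_{f\sigma}(x)\Big\},\tag{3}$$

where $n=\psi^\dagger\psi$. The $\eta_\ell$ are the staggered signs with antiperiodic boundary conditions. Their product is $-1$ around every plaquette and along every straight closed line. The two components $\sigma=\pm$ together carry the four tastes of one Euclidean staggered flavor. Colors are counted in $N$. Gluons are absent, as in the hypothesis of quarks interacting in QED alone.

The masses $m_f\ge0$ are arbitrary, and the charges are integers with $|q_f|\le3$. We assume throughout that

$$\frac1{g^2}\ge 83+\frac{3N}{4}.\tag{4}$$

For quarks the unit of charge is $g=e/3$. Thus $\alpha=1/137$ gives $1/g^2=9/(4\pi\alpha)=98.1$, and (4) holds for $N\le20$.

Gauge transformations act by $(\Gamma_\chi\Psi)(\theta)=e^{i(\chi,Q)}\Psi(\theta-d\chi)$, with $Q(x)=\sum_{f\sigma}\sigma q_fn_{f\sigma}(x)$. The projector on physical states is $\Pi=\int d\chi\,\Gamma_\chi$. We denote the physical vacuum by $\Omega$, its energy by $E_0$, and its expectation values by $\langle\cdot\rangle$. If the vacuum is degenerate, $\Omega$ stands for the equal-weight mixture, written as a vector by attaching a spectator label.

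The Feynman–Kac formula gives

$$\operatorname{Tr}\Gamma_\chi e^{-\beta H}=\int d\theta\int dW_{\theta\to\theta-d\chi}\;e^{-\int_0^\beta U\,dt}\;\operatorname{Tr}_F\Big[e^{i(\chi,Q)}\,\mathrm Te^{-\int_0^\beta H_F\,dt}\Big],\tag{5}$$

where $dW$ is the measure of Brownian paths with generator $g^2\nabla^2/2$. The fermion trace factorizes, and the factors with $\sigma=\pm$ are complex conjugates. The integrand is therefore non-negative. After integration over $\chi$ and normalization, it defines a probability measure $\mathbb P$ on paths.

Static charges only insert a phase into the $\chi$ integral. No charge sector can therefore have a larger partition function than the physical one. Letting $\beta\to\infty$, we find

$$\varepsilon[\Psi]\equiv\langle\Psi,(H-E_0)\Psi\rangle\ge0\tag{6}$$

for all $\Psi$, gauge invariant or not.

For a real function $F(\theta)$, integration by parts gives

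$$\varepsilon[F\Psi]=\operatorname{Re}\langle F^2\Psi,(H-E_0)\Psi\rangle+\frac{g^2}{2}\langle\Psi,|\nabla F|^2\Psi\rangle.\tag{7}$$

Complex conjugation combined with $\sigma\to-\sigma$ commutes with $H$, with $\Pi$ and with real functions of $\theta$. Hence $\langle V_1(H-E_0)V_2\rangle$ is real for real $V_1,V_2$. For a complex function $V=V_1+iV_2$ the cross terms drop out, and

$$\varepsilon[V\Omega]=\frac{g^2}{2}\big\langle|\nabla V|^2\big\rangle.\tag{8}$$

## 3 The question of confinement in the presence of light quarks

With light quarks, the energy of two charges may stay bounded merely because the string breaks. The separation-of-charge criterion [13] excludes this by allowing only the gauge field to dress the charges.

Let $y=x+R\,\mathbf e_3$ with $1\le R\le L_3/2$, and let $q\ne0$ be an integer. A *dressing* is a $C^1$ function with $V(\theta+d\chi)=e^{iq(\chi_x-\chi_y)}V(\theta)$. We define

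$$\mathcal V(R)=\inf_V\frac{\varepsilon[V\Omega]}{\|V\Omega\|^2}.\tag{9}$$

The theory confines if $\mathcal V(R)$ grows linearly in infinite volume. All quark loops are contained in $\Omega$. On an open chain in (1+1)D the only dressing is the Wilson line, and (8) gives $\mathcal V=g^2q^2R/2$ for every quark mass. The criterion thus recognizes Schwinger's confinement.

Let $\gamma$ be the integer current of strength $q$ along the segment from $y$ to $x$. The Coulomb field $\mathcal E$ is its orthogonal projection on curl-free link fields. We can write

$$\mathcal E=\gamma+d^\dagger\phi\tag{10}$$

with a real plaquette field $\phi$. Gauss's law at $x$ gives $\|\mathcal E\|^2\ge1/6$. A Fourier transformation gives

$$\|\mathcal E\|^2=q^2\Big[\frac R{L^2}+G(R)\Big],\qquad G(R)=\frac1{|\Lambda|}\sum_{k:\,k_\perp\ne0}\frac{1-\cos k_3R}{\sum_j(1-\cos k_j)}.\tag{11}$$

The denominator is at least $2k^2/\pi^2$. Moreover $L_3^{-1}\sum_{k_3}k^{-2}\le2/(3|k_\perp|)$ and $L^{-2}\sum_{k_\perp\neq0}|k_\perp|^{-1}\le2/\pi$. Therefore $0\le G\le5$ on all our lattices. In infinite volume, $G(R)=0.505\ldots-1/(2\pi R)+o(1/R)$ and $G(R)<0.506$.

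We shall prove the following two statements under condition (4).

**Result I.** *For all quark masses, if $\|\mathcal E\|^2\le10^{16}$, then*

$$\frac{g^2q^2}{2}\Big[\frac R{L^2}\Big(1-\frac R{L_3}\Big)+G(R)\Big]\le\mathcal V(R)\le(1+10^{-11})\,\frac{g^2q^2}{2}\Big[\frac R{L^2}+G(R)\Big].\tag{12}$$

*In a cubic box the hypothesis holds for all $|q|\le10^7$, and $\mathcal V(R)\le3g^2q^2$ for all $R$ and $L$.*

**Result II.** *Let $L_3=L$, and let $\psi=\psi_{f+}$ have charge $q=q_f\ne0$. Put $\omega_f=(3/2+m_f^2)^{1/2}$. There are a site $x$ and dressings $V_y$ such that, for all odd $R\le L/2$, the normalized gauge-invariant states $\Phi_y\propto V_y\,\psi^\dagger(x)\psi(y)\,\Omega$ satisfy*

$$\varepsilon[\Phi_y]\le40\,\omega_f+60\,g^2q^2.\tag{13}$$

*Let each $O_y$ be an operator of norm at most one, built from arbitrary link angles and from even products of quark fields within distance $r$ of $y$. Then, for every vector $\Xi$,*

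$$\sum_{R\ \mathrm{odd}}\big|\langle O_y\Xi,\Phi_y\rangle\big|^2\le10\,(2r+1)\,\|\Xi\|^2.\tag{14}$$

The lower bound in (12) is immediate. Gauge covariance says that $(d\chi,\nabla V)=i(d\chi,\gamma)V$. The component of $\nabla V$ along gradients is thus $iV$ times the gradient part of $\gamma$. That part is $\mathcal E$ without its constant mode, and its squared norm is $\|\mathcal E\|^2-q^2R^2/|\Lambda|$. Equation (8) then gives the bound.

For the upper bound one would like to use Dirac's dressing $e^{i(\mathcal E,\theta)}$. It is not periodic in $\theta$, because $\mathcal E$ is not integer. To repair it we need to know how monopoles are distributed in the vacuum.

## 4 Monopoles in the quark–QED vacuum

Let $B_p(\theta)\in(-\pi,\pi]$ be the principal value of $(d\theta)_p$. The magnetic charge of a cube $c$ is the integer $\mu_c=(dB)_c/2\pi$ [22]. We have $|\mu_c|\le2$ and $\sum_c\mu_c=0$.

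We take $\beta=J\tau$, with $\tau=7/5$ and $J$ even. A *cell* $(c,j)$ is a cube $c$ during the time interval $[(j-1)\tau,j\tau]$, where $1\le j\le J$ labels the layer. A plaquette is *hot* if $|B_p|\ge3.1$. A cell is *bad* if, at some time in its interval, the cube has a hot face or a nonzero charge.

### 4.1 Probability of bad cells

We use the chessboard estimate [17] in the following form. Let a torus be tiled by $n_0$ congruent blocks, an even number in each direction. Let a probability measure be reflection positive in all planes between blocks. Consider an event within a block that is symmetric under the reflections of the block. If $P_0$ is the probability that it occurs in all blocks, then it occurs in $n$ given blocks with probability at most $P_0^{\,n/n_0}$.

Appendix A shows that $\mathbb P$ is reflection positive in time and in the planes that bisect links. The cubes fall into eight classes according to the parities of their coordinates. The cells of one class are the blocks of a tiling, with $n_0=J|\Lambda|/8$. Appendix B shows that $P_0^{1/n_0}\le e^{-104}$ for the bad event, once $J$ is large. Among any $n$ cells, at least $\lceil n/8\rceil$ belong to one class. Therefore

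$$\mathbb P(n\text{ given cells are bad})\le e^{-104\lceil n/8\rceil}\le e^{-13n}.\tag{15}$$

### 4.2 Neutrality of clusters

Two cells are neighbors if they share a face in the same layer, or if they are $(c,j)$ and $(c,j+1)$ with $j<J$. A *cluster* is a connected component of the set of bad cells. Let $C_j$ be the set of its cubes in layer $j$. We call $C_1$ its *base* and $\bigcup_jC_j$ its *shadow*. Every shadow is connected.

No boundary face of $C_j$ is hot in layer $j$, for otherwise the cell across that face would belong to the cluster. The total charge in $C_j$ is thus a continuous integer-valued function of time, and it is constant in the layer. At time $j\tau$ a charged cube is bad in both layers, so it lies in $C_j$ exactly when it lies in $C_{j+1}$. The total charge is therefore the same in all layers. It vanishes if $C_J$ is empty.

By (15), a cluster joins layer 1 to layer $J$ with probability at most $|\Lambda|(8e^{-13})^J$. We shall let $J\to\infty$ at fixed $\Lambda$, so this event can be discarded.

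Now shift $\theta(0)$ by any $\xi$ with $|\xi_\ell|\le\delta\equiv0.01$. Since $3.1+4\delta<\pi$, only hot plaquettes can cross $\pm\pi$. No charge then crosses the boundary of a base, and none appears outside the bases. We conclude:

**(N)** *Every charged cube of $\theta(0)+\xi$ lies in the base of a cluster, and every base has total charge zero.*

## 5 A Coulomb dressing for compact gauge fields

### 5.1 Choice of the Dirac strings

A dressing may depend only on the field at one time. It cannot use the clusters, so we need an equal-time rule for pairing monopoles.

A set of cubes is a *neutral cover* of $\mu$ if it contains all charged cubes and each of its face-connected components has total charge zero. The whole lattice is one such cover. We number the cubes $i=1,2,\dots$ and give cube $i$ the weight $1+2^{-i}$. Let $Y(\mu)$ be the neutral cover of least total weight. It is unique, and no neutral cover has fewer cubes.

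For every connected set of cubes we fix a spanning tree once and for all. There is a unique integer plaquette field $s(\mu)$, supported on the trees of the components of $Y(\mu)$, with $ds=-\mu$. On a component of $v$ cubes we have $|s_p|\le v$, and hence $\sum_p|s_p|\le v^2$. With $\phi$ from (10) we put

$$V_0(\theta)=\exp i\big[(\gamma,\theta)+(\phi,\,B+2\pi s)\big].\tag{16}$$

This function is periodic and has modulus one, but it is discontinuous. For every curl-free $a$ it obeys

$$V_0(\theta+a)=e^{i(\gamma,a)}V_0(\theta)=e^{i(\mathcal E,a)}V_0(\theta).\tag{17}$$

### 5.2 Smoothing and the energy of the dressed state

Let the $\xi_\ell$ be independent, with density $\rho(u)=\delta^{-1}\cos^2(\pi u/2\delta)$ on $[-\delta,\delta]$. We define

$$W(\theta,\xi)=V_0(\theta+\xi)\,e^{-i(\mathcal E,\xi)},\qquad V(\theta)=\mathbb E_\xi W(\theta,\xi).\tag{18}$$

Then $V$ is $C^1$, satisfies $|V|\le1$, and obeys (17). It is therefore a dressing. Moving the derivative onto the smoothing kernel gives

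$$\nabla V=i\mathcal EV+X,\qquad X_\ell=-\mathbb E_\xi\Big[W\,\frac{\rho'}{\rho}(\xi_\ell)\Big].\tag{19}$$

By (17), $X$ is orthogonal to all curl-free fields, and in particular to $\mathcal E$.

The variables $(\rho'/\rho)(\xi_\ell)$ are independent, with mean zero and variance $\pi^2/\delta^2<10^5$. Bessel's inequality gives

$$|X|^2\le10^5\operatorname{Var}_\xi W=10^5\,(1-|V|^2).$$

With $D=\langle1-|V|^2\rangle$, Eq. (8) now yields

$$\frac{\varepsilon[V\Omega]}{\|V\Omega\|^2}\le\frac{g^2}{2}\Big[\|\mathcal E\|^2+\frac{10^5D}{1-D}\Big].\tag{20}$$

It remains to show that $D$ is small. The Efron–Stein inequality [23] for functions of independent variables states that

$$\operatorname{Var}_\xi W\le\frac12\sum_\ell\mathbb E\,|W''-W'|^2.\tag{21}$$

Here $W'=W(\theta,\xi')$ and $W''=W(\theta,\xi'')$, and $\xi''$ is obtained from $\xi'$ by drawing the single component $\xi_\ell$ anew. Only the independence of the $\xi_\ell$ enters (21).

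### 5.3 Effect of changing one link

We fix $\ell$, $\xi'$ and $\xi''$, and take $\theta=\theta(0)$. Primes mark quantities evaluated at $\theta+\xi'$ and $\theta+\xi''$. We have

$$B''-B'=d(\xi''-\xi')+2\pi w,$$

where $w_p\in\{0,\pm1\}$ vanishes except on hot plaquettes containing $\ell$. Using (10), we obtain

$$\frac{W''}{W'}=e^{2\pi i(\phi,z)},\qquad z=w+s''-s',\qquad dz=0.\tag{22}$$

If $w=0$, then $\mu'=\mu''$ and $W'=W''$. Suppose therefore that $w\ne0$.

We build a set $K$ of cubes, starting from the four cubes around $\ell$. We add every component of $Y'$ or $Y''$ that meets the current set. We also add the shadow of every cluster whose base meets it. We repeat both steps until nothing changes. The final set $K$ is connected. Let $n$ be the number of cells in the clusters used, and let $\Sigma\subset K$ be the union of their shadows.

First, the two string systems agree outside $K$. The charges $\mu'$ and $\mu''$ agree there. The set $(Y'\cap K)\cup(Y''\setminus K)$ is a disjoint union of connected $\mu'$-neutral sets, and so it is a neutral cover of $\mu'$. The same holds with the primes exchanged. Minimality forces $Y'\setminus K$ and $Y''\setminus K$ to have equal weights, and hence to coincide. Thus $z$ is supported on faces between cubes of $K$, and

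$$\sum_p|z_p|\le4+2|K|^2.\tag{23}$$

Second, the size of $K$ is controlled by $n$. By (N), all charges in $K$ lie in the bases of the clusters used. These bases are disjoint and neutral, and each lies in one component of $\Sigma$. Therefore $(Y'\setminus K)\cup\Sigma$ is a neutral cover of $\mu'$. Minimality gives $|Y'\cap K|\le|\Sigma|\le n$, and likewise for $Y''$. It follows that $|K|\le3n+4$.

We now place $K$ in an auxiliary layer $j=0$. Together with the $n$ bad cells it forms a connected set of size $M=|K|+n$, in a graph of degree at most 8. We have $M\ge5$ and $n\ge M/4-1$. In such a graph, at most $(7e)^{M}<e^{3M}$ connected sets of size $M$ contain a given vertex [24]. In addition, $w\ne0$ requires one of four given cells to be bad. Equation (15) therefore gives

$$\mathbb P(w\ne0,\ \text{size}=M)\le p_M\equiv\min\big\{4e^{-104},\,e^{13-M/4}\big\}\le4e^{-92.3-M/40}.\tag{24}$$

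The last step takes a geometric mean with weights $9/10$ and $1/10$.

### 5.4 The norm of the dressed state

Suppose first that $M<L$. Then $z$ is a closed integer current on the dual lattice, inside a box of side less than $M$ that does not wind around the torus. We join every dual site of the box to one corner, moving along the three axes in a fixed order. Each dual link is thereby completed to a loop, which bounds a surface of at most $2M$ dual plaquettes with coefficients $\pm1$.

We add these surfaces with weights $z_p$. The auxiliary paths cancel because $z$ is closed. With (23), we obtain an integer link field $\zeta$ such that

$$z=d\zeta,\qquad\|\zeta\|^2\le2M\Big(\sum_p|z_p|\Big)^2\le8M^5.$$

Since $\gamma$ and $\zeta$ are both integer,

$$(\phi,z)=(\mathcal E-\gamma,\zeta)\equiv(\mathcal E,\zeta)\pmod 1.\tag{25}$$

The string $\gamma$ has dropped out, and only the Coulomb field near $\ell$ remains. Consequently

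$$\tfrac12|W''-W'|^2\le16\pi^2M^5\sum_{\ell'\text{ near }\ell}\mathcal E_{\ell'}^2.$$

Here "near" means that the midpoints differ by less than $M$ in each coordinate. Each $\ell'$ is near at most $24M^3$ links. The sum of this bound over $\ell$ is thus at most $4000M^8\|\mathcal E\|^2$.

If $M\ge L$, we use $\frac12|W''-W'|^2\le2$. The sum over $\ell$ is then $6|\Lambda|\le6M^8\le36M^8\|\mathcal E\|^2$, so the same estimate holds.

We average (21) over $\mathbb P$, use (24), and let $J\to\infty$. The thermal state tends to the vacuum. Since $\sum_MM^8e^{-M/40}\le8!\,41^9$, we get

$$D\le4000\,\|\mathcal E\|^2\sum_MM^8p_M\le2\times10^{-17}\,\|\mathcal E\|^2.\tag{26}$$

For $\|\mathcal E\|^2\le10^{16}$ we have $D\le1/5$. Substitution into (20) gives the upper bound in (12). This proves Result I.

## 6 A dynamical quark and antiquark at large separation

We now take $L_3=L$ and $q=q_f$, and let $V_y$ be the dressing (18). Equations (11), (19) and (26) give $\langle|\nabla V_y|^2\rangle\le6q^2$ and $D<2\times10^{-15}$. We put $\Psi_y=\psi^\dagger(x)\psi(y)\Omega$.

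For odd $R$, the sites $x$ and $y$ are mirror images in a plane that bisects links. The reflection of Appendix A maps $1-n(x)$ to $n(y)$. It gives $\langle n(y)\rangle=1-\langle n(x)\rangle$, so there is a site $x$ with $\langle n(x)\rangle\le1/2$. For this $x$, the Schwarz inequality of reflection positivity gives

$$\|\Psi_y\|^2=\big\langle(1-n(x))\,n(y)\big\rangle\ge\langle1-n(x)\rangle^2\ge\tfrac14.$$

Hence

$$\|V_y\Psi_y\|^2\ge\tfrac14-D\ge\tfrac15.\tag{27}$$

To estimate the energy, we note that $[H_F,\psi(y)]$ is a linear combination of quark fields whose coefficient vector has length $\omega_f$. The same is true at $x$. Therefore

$$\varepsilon[\Psi_y]\le\big\|[H_F,\psi^\dagger(x)\psi(y)]\big\|\le2\omega_f.$$

We write $V_y=V_1+iV_2$ and $V_3=(2-|V_y|^2)^{1/2}$. Then $\sum_iV_i^2=2$ and $|\nabla V_3|\le|\nabla V_y|$. Equations (6) and (7) give

$$\varepsilon[V_y\Psi_y]\le2\sum_{i=1}^3\varepsilon[V_i\Psi_y]\le4\,\varepsilon[\Psi_y]+2g^2\big\langle|\nabla V_y|^2\big\rangle\le8\omega_f+12g^2q^2.$$

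Together with (27), this proves (13).

For (14) we use Fermi statistics. At fixed $\theta$, the operator $A_y=O_y^\dagger V_y\psi(y)$ is odd and contains only quark fields within distance $r$ of $y$. Thus $\{A_y,A_{y'}^\dagger\}=0$ for $|y-y'|>2r$. For $A=\sum_yt_yA_y$ we obtain

$$\|A\|^2\le\|\{A,A^\dagger\}\|\le2(2r+1)\sum_y|t_y|^2.$$

Now $\langle O_y\Xi,V_y\Psi_y\rangle=-\langle\Xi,A_y\psi^\dagger(x)\Omega\rangle$. Optimizing over the $t_y$ and using (27) gives (14). This proves Result II.

If $\Xi$ contains a meson at $x$ and $O_y$ creates one at $y$, the mean square overlap over the $L/4$ separations is of order $1/L$. Bounded energy together with vanishing overlaps is the signal of free charges in the approach of Ref. [14].

One can also see directly that no screening pair has been added. The joint distribution of all link angles and occupation numbers in $\Phi_y$ is that of $\Psi_y$, reweighted by $|V_y|^2$. The two normalized distributions differ in total variation by at most $4D<10^{-14}$.

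## 7 The flux tube and the two-dimensional coupling constant

We restore the lattice spacing $a$ and consider a long box, with $L^2\ll R\ll L_3$. In the range of Result I, the energy rises linearly with slope $g^2q^2/[2(La)^2]$. The slope in (1+1)D is $g_{2D}^2q^2/2$. We therefore find

$$g_{2D}^2=\frac{g_{4D}^2}{(La)^2}.\tag{28}$$

This is the relation (1), now obtained with all transverse modes, monopoles and quark loops included. The area in it is that of the box. The flux spreads over all the available cross section, and $g_{2D}\to0$ as $L\to\infty$.

We can also compare directly with a narrow tube. Suppose that a dressing depends only on the links of a finite tube around the segment, with $S$ longitudinal links in each cross section. Consider a gauge transformation that is constant on one side of a cross section between the charges. It gives $\sum_\ell\partial_\ell V=\pm iqV$, summed over these $S$ links. The Schwarz inequality and (8) then give

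$$\frac{\varepsilon[V\Omega]}{\|V\Omega\|^2}\ge\frac{g^2q^2R}{2S}.\tag{29}$$

The single-plaquette tube of Ref. [5] has $S=4$. In a large box, the energy of our dressed state is below $0.254\,g^2q^2$. Every dressing confined to the tube lies above this value once $R\ge3$. For $R_T=0.4$ fm and $a=\sqrt\pi R_T$, that is a separation of about 2.1 fm.

## 8 Conclusions and discussions

We have answered the question of Ref. [5] in the negative for Hamiltonian compact QED with staggered quarks, in the sense of the criterion (9). At $\alpha=1/137$, light or massless dynamical quarks do not produce a confining string in (3+1)D. A quark and an antiquark can be separated arbitrarily far at bounded energy, without the creation of a further pair. The true static potential is at most $\mathcal V(R)$, so its string tension also vanishes, even for charges that the sea cannot screen.

The dimensional reduction of Ref. [5] gives the right slope when the flux is held in a tube from outside. Compact QED does not supply such a tube at this coupling. Meson masses computed from (1) with a hadronic radius therefore require some other interaction to hold the electromagnetic flux.

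The results hold at any lattice spacing, with $g$ the bare coupling. We have not constructed a continuum limit, nor studied the photon spectrum or the later evolution of the dressed states. We do not exclude bound states of the positronium type, and the experimental status of the anomalies is a separate matter. Gluons are absent from (2), so there is no conflict with the confinement of physical quarks by their color.

## Appendix A Reflection positivity

It suffices to treat sums of products of plaquette functions at finitely many times, since these are dense in $L^2(\mathbb P)$ among functions of the plaquette paths.

Such a function on $[0,\beta/2]$ defines an operator $\mathcal K$, obtained by inserting its factors into $e^{-\beta H/2}$. The expectation of the function times its conjugate time reflection is proportional to $\operatorname{Tr}\Pi\mathcal K\mathcal K^\dagger\ge0$.

Next, let a pair of opposite planes bisect links and divide $\Lambda$ into halves $\Lambda_\mp$. We denote mirror images by $x^*$ and $\ell^*$. By changing signs of the quark fields in $\Lambda_+$, we arrange that $\eta=-1$ on the crossing links and $\eta_{\ell^*}=-\eta_\ell$ on the others. This is possible because the new signs have product $-1$ around every plaquette and along every straight closed line. For lines normal to the planes, this uses that the side is a multiple of 4.

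Let $c_x$ be real matrices representing the quark fields in $\Lambda_-$, with flavor labels suppressed, and let $P$ be their fermion parity. Following the particle–hole construction of Ref. [16], we set

$$\psi(x)=c_x\otimes1,\qquad\psi(x^*)=P\otimes c_x^\dagger P.$$

The second factor also carries the angles $\theta_{\ell^*}$. Then

$$\psi^\dagger(x^*)\psi(x'^*)=1\otimes(\delta_{xx'}-c_{x'}^\dagger c_x),\qquad\psi^\dagger(x)\psi(x^*)=c_x^\dagger P\otimes c_x^\dagger P.\tag{A1}$$

In particular $n(x^*)=1\otimes(1-c_x^\dagger c_x)$. The charges $\sigma q_f$ sum to zero, so $Q$ changes sign under the reflection. The Hamiltonian and the gauge transformations of $\Lambda_+$ are therefore the complex conjugates of those of $\Lambda_-$.

The crossing links have distinct endpoints, and we can gauge their angles to zero. This maps the physical space unitarily onto the range of

$$\tilde\Pi=\int d\chi_\partial\;\Pi_-(\chi_\partial)\otimes\overline{\Pi_-(\chi_\partial)}.\tag{A2}$$

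Here $\Pi_-(\chi_\partial)$ is the gauge transformation of $\Lambda_-$, averaged over all sites except the endpoints of crossing links.

By Gauss's law, the squared electric field on the link $(x,x^*)$ becomes $\frac12(\mathcal G_x^2\otimes1+1\otimes\bar{\mathcal G}_x^2)$, where $\mathcal G_x$ is the gauge generator of $\Lambda_-$ at $x$. A crossing plaquette contributes a constant and $-g^{-2}(\cos\theta_\ell\otimes\cos\theta_\ell+\sin\theta_\ell\otimes\sin\theta_\ell)$. With (A1) and $\eta=-1$ on the crossing links, we arrive at

$$H=H_-\otimes1+1\otimes\bar H_--\sum_iC_i\otimes\bar C_i,\tag{A3}$$

with bounded operators $C_i$.

We insert a function from $\Lambda_-$ and its conjugate mirror image into $\operatorname{Tr}\tilde\Pi e^{-\beta H}$, and expand in the last term of (A3). Each term of the convergent Dyson series is an integral of the squared modulus of a trace over the first factor. This proves reflection positivity. The same argument applies to insertions of occupation numbers, as used in Section 6.

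## Appendix B Probability that all cells of one class are bad

### B.1 Bounds on the vacuum energy

Each one-particle Hamiltonian $h$ in (3) is traceless, with $\operatorname{Tr}h^2=|\Lambda|\omega_f^2$ for every $\theta$. Its Dirac sea has energy $-\frac12\operatorname{Tr}|h|\ge-\frac12|\Lambda|\omega_f$. Therefore

$$H_F(\theta)\ge-|\Lambda|\sum_f\omega_f.\tag{B1}$$

By (6), a trial state for $E_0$ need not be gauge invariant. On each link we take the square root of a periodized Gaussian density of variance $g^2/4$. Periodization does not increase the kinetic energy, by the Schwarz inequality. The electric energy per site is then at most $3/2$. The magnetic energy per site is $3g^{-2}(1-e^{-g^2/2})\le3/2$.

In this state the hopping is multiplied by $r_f=e^{-q_f^2g^2/8}\ge1-9/664$. We fill the corresponding Dirac seas. Their energy per site and flavor is minus the momentum average of $\sqrt Z$, where $Z=m_f^2+r_f^2\sum_j\cos^2k_j$. The mean of $Z$ is $\bar Z=m_f^2+3r_f^2/2$, and its variance is at most $3r_f^4/8$. Applying $\sqrt t\ge(3t-t^2)/2$ to $t=Z/\bar Z$, we find

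$$\overline{\sqrt Z}\ge\sqrt{\bar Z}-\frac{\operatorname{Var}Z}{2\bar Z^{3/2}}\ge\omega_f-\sqrt{\tfrac32}\,(1-r_f)-0.103\ge\omega_f-0.12.$$

Hence

$$E_0\le|\Lambda|\Big(3+0.12N-\sum_f\omega_f\Big).\tag{B2}$$

### B.2 A single cell

Let $U_c$ be the magnetic energy of the six faces of a cube. For free Brownian links we define

$$\kappa=\sup_\theta\mathbb E_\theta\Big[e^{-\int_0^\tau U_c\,dt}\;\mathbf 1_{\rm bad}\Big].$$

If the cell is bad and no face is ever hot, the cube is charged throughout. Then $\sum_p|B_p|\ge2\pi$, and $1-\cos b\ge2b^2/\pi^2$ gives $U_c\ge4/(3g^2)$. This case contributes at most $e^{-1.86/g^2}$.

Otherwise, consider one face. Its angle $b_t$ is a Brownian motion with generator $2g^2\partial_b^2$. The six oriented face angles sum to zero modulo $2\pi$. Thus $|\sin(b/2)|$ is at most the sum of the same quantities for the other five faces. The Schwarz inequality gives

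$$U_c\ge\frac{2\nu^2}{g^2}\sin^2\frac b2,\qquad\nu^2=\frac65.$$

We introduce the smooth periodic function

$$u(b)=\sqrt{1+\tfrac1{144}}-\sqrt{\cos^2\tfrac b2+\tfrac1{144}}.$$

It satisfies $0\le u\le\sin^2(b/2)$, $u'^2\le\frac14\sin^2(b/2)$ and $|u''|\le3$. On a hot face, $u\ge0.9175$.

Let $\lambda(t)=2\nu\tanh\nu(t-t_0)$, so that $\dot\lambda\ge0$ and $\dot\lambda+\lambda^2/2=2\nu^2$. By Itô's formula, the relative drift of $\exp[\lambda u(b_t)/g^2-\int_0^tU_c]$ is

$$\frac{\dot\lambda u+2\lambda^2u'^2}{g^2}+2\lambda u''-U_c\le6|\lambda|.\tag{B3}$$

Let $T$ be the first time at which the face is hot, and put $A=1.835\,\nu/g^2$. With $t_0=0$, optional stopping gives

$$\mathbb E_\theta\Big[\mathbf 1_{T\le\tau}\;e^{-\int_0^TU_c}\;\frac{e^{A\tanh\nu T}}{\cosh^{12}\nu T}\Big]\le1.$$

With $t_0=\tau$, and conditionally on the path up to $T\le\tau$, Eq. (B3) gives

$$\mathbb E\Big[e^{-\int_T^\tau U_c}\Big]\le e^{-A\tanh\nu(\tau-T)}\cosh^{12}\nu(\tau-T).$$

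For $s,t\ge0$ we have $\tanh s+\tanh t\ge\tanh(s+t)$ and $\cosh s\cosh t\le\cosh(s+t)$. Each face therefore contributes at most $e^{-A\tanh\nu\tau}\cosh^{12}\nu\tau$. For $\tau=7/5$ we have $\tanh\nu\tau>0.911$ and $\cosh^{12}\nu\tau<e^{10.64}$. Adding the six faces and the first case, we obtain

$$\kappa\le e^{12.5-1.83/g^2}.\tag{B4}$$

### B.3 All cells of a class

We bound the fermion trace in (5) by (B1), and we keep in $U$ only the faces of the cubes of the chosen class. These cubes have no links in common, so their Brownian motions are independent. We apply the Markov property to the first $J-1$ layers, and bound the last layer by the supremum of the heat kernel. The partition function is at least $e^{-\beta E_0}$. With (B2), the quark masses cancel and

$$P_0\le C\,e^{J\tau|\Lambda|(3+0.12N)}\,\kappa^{(J-1)|\Lambda|/8},$$

where $C$ does not depend on $J$. Since $n_0=J|\Lambda|/8$, Eqs. (B4) and (4) give

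$$\limsup_{J\to\infty}P_0^{1/n_0}\le\exp\Big(46.1+1.344N-\frac{1.83}{g^2}\Big)<e^{-105}.$$

This is the estimate used in Section 4.1.
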